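\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}

\def\A{\mathbf A}\def\B{\mathbf B}\def\C{\mathbf C}\def\D{\mathbf D}
\def\F{\mathbf F}\def\G{\mathbf G}\def\I{\mathbf I}\def\Q{\mathbf Q}
\def\Rb{\mathbf R}\def\S{\mathbf S}\def\U{\mathbf U}\def\W{\mathbf W}
\def\a{\mathbf a}\def\g{\mathbf g}\def\h{\mathbf h}\def\u{\mathbf u}
\def\v{\mathbf v}\def\w{\mathbf w}\def\x{\mathbf x}\def\y{\mathbf y}
\def\z{\mathbf z}\def\one{\mathbf 1}
\def\xib{{\boldsymbol\xi}}\def\Del{{\boldsymbol\Delta}}
\def\E{\mathbb E}\def\R{\mathbb R}\def\Ec{\mathcal E}\def\Vc{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
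\DeclareMathOperator{\diag}{diag}

\title{A short proof that LESS embeddings have small inversion bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a tall $n\times d$ matrix and let $\S$ be an $m\times n$ LEverage Score Sparsified (LESS) embedding for $\A$. Derezi\'nski, Liao, Dobriban and Mahoney proved that $(\frac m{m-d}\A^\top\S^\top\S\A)^{-1}$ is an $(\epsilon,\delta)$-unbiased estimator of $(\A^\top\A)^{-1}$ for sketch size $m=O(d\log(d/\delta)+\sqrt d/\epsilon)$. We give a short, self-contained proof whose only tools are the Sherman-Morrison formula and the inequalities of Markov and Cauchy-Schwarz. The main observation is that the expected inverse satisfies an approximate \emph{linear} equation. As a result, the proof needs no concentration bound for the trace of the inverse. It also uses no martingale and no matrix concentration inequality. It requires only four moments and gives the smaller size $m=O(d+\log(1/\delta)+\sqrt d/\epsilon)$. A separate refinement of one estimate replaces $\sqrt d/\epsilon$ by $1/\epsilon$.
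\end{abstract}

\section{Introduction}

A sketch is a small random compression of a data matrix, used in its place to speed up a computation \cite{Woo14}. When many independent sketches are available, averaging their outputs reduces the random error, and the final accuracy is determined by the bias. Matrix inversion is a common source of such bias.

Derezi\'nski, Liao, Dobriban and Mahoney \cite{DLDM21} named this effect \emph{inversion bias}. They constructed sparse sketches, called LESS embeddings, for which a scalar correction removes almost all of it. In this paper, we give an elementary proof of their theorem.

\subsection{Overview}

Let $\A\in\R^{n\times d}$ have rank $d$, and let $\S$ be a LESS embedding with $m$ rows. The main result of \cite{DLDM21}, their Theorem~8, says that outside a rare event the estimator $(\frac m{m-d}\A^\top\S^\top\S\A)^{-1}$ has relative bias $O(\sqrt d/m)$. This is far below the error $\sqrt{d/m}$ of a single sketch.

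Their proof starts from a leave-one-out expansion and a variance bound for quadratic forms in one row of $\S$. It then needs four further steps:
\begin{enumerate}
\item The rows are split into three blocks, each block is conditioned to be well invertible, and the resulting dependence is tracked through the computation.
\item The variance of the trace of the inverse is bounded by a leave-two-out martingale argument under this conditional law.
\item The mean of that trace is located by a separate self-bounding inequality.
\item A subspace embedding guarantee is derived from the matrix Chernoff bound, the Hanson-Wright inequality, estimates for matrix moments of all orders, and the subexponential matrix Bernstein bound.
\end{enumerate}
This raises the question:
\begin{quote}
How much of this work does small inversion bias require?
\end{quote}
We keep the two starting ingredients and replace the four steps as follows.

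\textbf{The expected inverse solves a linear equation.}
One use of the symmetry between the rows gives an approximate linear equation for the expected inverse, and its solution is the correction $\frac m{m-d}$ (Theorem~\ref{t:structural}). This eliminates steps 2 and 3. A negligible ridge term keeps the rows independent during the computation, which eliminates step 1.

\textbf{A crude lower tail bound is enough.}
The linear equation needs only a constant-factor lower bound on the smallest singular value of the sketch. We deduce it from the same variance bound by comparing two volumes (Lemma~\ref{l:tail}). This replaces step 4.

The complete proof is in Appendices~\ref{s:prelim}--\ref{s:tail}. It quotes no result from \cite{DLDM21} or from random matrix theory.

\subsection{Related work}

\paragraph{Inversion bias.}
The closest work is \cite{DLDM21}. We take from it the definitions, the variance condition, and the use of Cauchy-Schwarz on the leave-one-out error term. Its method has been extended to sketched Newton steps \cite{DLPM21}, to least squares with sparser sketches \cite{GTD24}, and to row sampling \cite{NLLM25,NGDL26}. These works widen the scope of the theorem, and we know of no earlier simplification of its proof. Subspace embeddings of size $O(d)$ are known for variants of LESS \cite{CDDR24} and are used in \cite{GTD24}, so it is not surprising that the factor $\log d$ can be removed.

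\paragraph{Random matrix theory.}
Comparing a leave-one-out quadratic form with the random trace of a resolvent is classical \cite{SB95,BS10}; see \cite{Cho22,SD26} for recent quantitative resolvent bounds. Adding one independent sample and using exchangeability is a device from Yaskov's proof of the Marchenko-Pastur law \cite{Yas16}, which still controls the trace by a martingale. Our point is that this control is unnecessary for the inverse. The identity we use can be seen as a discrete analogue of the Stein-Haff computation of the inverse Wishart mean \cite{Haf79}.

\paragraph{Smallest eigenvalue.}
The lower tail of a sample covariance matrix is well understood under weak moment assumptions \cite{SV13,Yas14,KM15,Oli16}. Lemma~\ref{l:tail} is a weak form of a theorem of Oliveira \cite{Oli16}, and we prove it only to keep the paper self-contained. Truncating the samples and averaging over perturbations of a direction are ideas from his PAC-Bayesian argument (see also \cite{Mou22}). At the accuracy we need, a volume comparison can replace its entropy inequality.

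\section{Inversion bias is a question about isotropic samples}

A sparse sketch can be singular with positive probability, so its bias is measured after discarding a rare event. For positive semi-definite (p.s.d.) matrices, write $\tilde\C\approx_\epsilon\C$ when $\C/(1+\epsilon)\preceq\tilde\C\preceq(1+\epsilon)\C$.

\begin{definition}[$(\epsilon,\delta)$-unbiased estimator, \cite{DLDM21}]\label{d:unbiased}
We call a random p.s.d.\ matrix $\tilde\C$ an $(\epsilon,\delta)$-unbiased estimator of $\C$ if, for some event $\Ec$ with $\Pr(\Ec)\geq1-\delta$, we have $\E[\tilde\C\mid\Ec]\approx_\epsilon\C$, and $\tilde\C\preceq O(1)\cdot\C$ on $\Ec$.
\end{definition}

Let $\U=\A(\A^\top\A)^{-1/2}$, so that $\U^\top\U=\I$. Its rows $\u_i^\top$ define the leverage scores $l_i=\|\u_i\|^2$ of $\A$. If $\S$ has i.i.d.\ rows $\frac1{\sqrt m}\y_1^\top,\dots,\frac1{\sqrt m}\y_m^\top$, we set
\begin{equation}\label{eq:setup}
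\z_k=\U^\top\y_k,\qquad \G=\sum_{k=1}^m\z_k\z_k^\top,\qquad \Ec=\Big\{\G\succeq\frac m{16}\,\I\Big\}.
\end{equation}
On the event $\Ec$,
\[
\big(\tfrac m{m-d}\A^\top\S^\top\S\A\big)^{-1}=(\A^\top\A)^{-1/2}\,(m-d)\G^{-1}\,(\A^\top\A)^{-1/2}
\quad\text{and}\quad (m-d)\G^{-1}\preceq16\,\I.
\]
Congruence preserves the p.s.d.\ order, and $1-\epsilon/2\geq1/(1+\epsilon)$ for $\epsilon\in(0,1]$. Hence the estimator is $(\epsilon,\delta)$-unbiased for $(\A^\top\A)^{-1}$ as soon as
\begin{equation}\label{eq:goal}
\Pr(\neg\Ec)\leq\delta\qquad\text{and}\qquad\big\|(m-d)\,\E[\G^{-1}\mid\Ec]-\I\big\|\leq\epsilon/2.
\end{equation}

\section{Main results: LESS embeddings with less work}

We recall the construction, giving names to its constants.

\begin{definition}[LESS embedding, \cite{DLDM21}]\label{d:less}
Let $(p_1,\dots,p_n)$ be a probability vector with $p_i\geq l_i/(Kd)$ for all $i$. Draw indices $s_1,\dots,s_d$ independently from it, let $b_i$ count the draws equal to $i$, and put $\xi_i=\sqrt{b_i/(dp_i)}$. Independently, let $\x\in\R^n$ have independent entries with mean zero, unit variance and $\E[x_i^4]\leq\mu$. A LESS embedding of size $m$ for $\A$ is a matrix whose $m$ rows are independent copies of $\frac1{\sqrt m}(\x\circ\xib)^\top$, where $\circ$ is the entrywise product.
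\end{definition}

An index with $p_i=0$ corresponds to a zero row of $\A$, and we delete it. In \cite{DLDM21}, $p_i$ is within a constant factor of $l_i/d$ and the $x_i$ are i.i.d.\ and $O(1)$-sub-gaussian. That is a special case of the above with $K,\mu=O(1)$.

\begin{theorem}[Near-unbiasedness for LESS]\label{t:main}
There is a constant $C$, depending only on $K$ and $\mu$, with the following property. Let $\A\in\R^{n\times d}$ have rank $d$, let $\epsilon,\delta\in(0,1]$, and let $\S$ be a LESS embedding for $\A$ of size
\[
m\geq C\big(d+\log(1/\delta)+\sqrt d/\epsilon\big).
\]
Then $(\frac m{m-d}\A^\top\S^\top\S\A)^{-1}$ is an $(\epsilon,\delta)$-unbiased estimator of $(\A^\top\A)^{-1}$. The same holds for the dense sketch in which every $\xi_i$ equals $1$.
\end{theorem}

Since $d+\log(1/\delta)+\sqrt d/\epsilon\leq2\,(d\log(d/\delta)+\sqrt d/\epsilon)$, this contains \cite[Theorem~8]{DLDM21}. The dense case contains their result for sub-gaussian sketches \cite[Proposition~4]{DLDM21}.

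The factor $\sqrt d$ enters our proof through a single inequality. Refining it gives the following by-product, which is proved in Appendix~\ref{s:sharp} and plays no role in Theorem~\ref{t:main}.

\begin{proposition}[Gaussian rate for LESS]\label{p:sharp}
If also $\E[x_i^8]\leq\nu$ for all $i$, then the conclusion of Theorem~\ref{t:main} holds for LESS embeddings of size $m\geq C(d+\log(1/\delta)+1/\epsilon)$, where $C$ depends only on $K$ and $\nu$.
\end{proposition}

For comparison, the relative bias of the same estimator under a Gaussian sketch is exactly $\frac1{m-d-1}$.

\section{Our techniques: A linear equation for the expected inverse}

The analysis uses one property of the vectors $\z_k$. It is the Restricted Bai-Silverstein condition of \cite{DLDM21}, written in the coordinates given by $\U$.

\begin{condition}[Restricted Bai-Silverstein]\label{cond}
A random vector $\z\in\R^d$ satisfies this condition with $\alpha\geq1$ if $\E[\z\z^\top]=\I$ and $\Var[\z^\top\B\z]\leq\alpha\tr(\B^2)$ for every $d\times d$ p.s.d.\ matrix $\B$.
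\end{condition}

\begin{theorem}[Structural condition for near-unbiasedness]\label{t:structural}
Let $m>d$, let $\z_1,\dots,\z_m$ be i.i.d.\ vectors satisfying Condition~\ref{cond}, and define $\G$ and $\Ec$ as in \eqref{eq:setup}. If $\Pr(\neg\Ec)\leq1/m^2$, then for an absolute constant $C_0$,
\[
\big\|(m-d)\,\E[\G^{-1}\mid\Ec]-\I\big\|\leq C_0\,\alpha\sqrt d/m.
\]
\end{theorem}

This also implies the general structural result \cite[Theorem~11]{DLDM21}, with the same dependence on $\alpha$ (see Remark~\ref{r:structural}).

\paragraph{The linear equation.}
To motivate the proof, recall the Marchenko-Pastur equation for $\tau=\tr(\G+\lambda\I)^{-1}$, which reads $m\tau\approx(1+\tau)(d-\lambda\tau)$. It is quadratic in $\tau$, so passing to expectations normally requires concentration of $\tau$. However, the quadratic term carries the factor $\lambda$, and the inverse corresponds to $\lambda=0$. If we keep the factor $1+\tau$ out of the denominator, we can take expectations directly. We use $\lambda=1$, which is negligible next to $\G$ but makes all inverses exist. For $\Rb=(\I+\G)^{-1}$, we prove that
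\[
m\,\E[\Rb]\approx(1+\tr\E[\Rb])\,\I.
\]
The exact version of this equation has the unique solution $\E[\Rb]=\I/(m-d)$.

\paragraph{The lower tail.}
The remaining hypothesis of Theorem~\ref{t:structural} follows from Condition~\ref{cond} when $m/d$ is large enough.

\begin{lemma}[Lower tail]\label{l:tail}
If $\z_1,\dots,\z_m$ are i.i.d.\ and satisfy Condition~\ref{cond}, then $\Pr(\neg\Ec)\leq2\,(24\sqrt\alpha)^d\,e^{-m/(64\alpha)}$.
\end{lemma}

The reason is that the vectors which the sketch shrinks too much form a set of exponentially small expected volume. After a truncation, one badly shrunk vector forces half of a ball around it into this set.

\section{Restricted Bai-Silverstein inequality by direct expansion}

It remains to verify Condition~\ref{cond}. The entries of a LESS row are dependent, but their squares are negatively correlated, and this only decreases the variance.

\begin{lemma}[Restricted Bai-Silverstein inequality]\label{l:variance}
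Let $\y=\x\circ\xib$, where $\x$ has independent entries with mean zero and unit variance, and $\xib$ is any random vector independent of $\x$. Suppose that for all $i$ and all $j\neq i$,
\[
\E[y_i^2]=1,\qquad\E[y_i^2y_j^2]\leq1,\qquad l_i\,\E[y_i^4]\leq L.
\]
Then $\z=\U^\top\y$ satisfies Condition~\ref{cond} with $\alpha=L+2$.
\end{lemma}

When every $\xi_i$ equals $1$, this is \cite[Theorem~14]{DLDM21} with the same constant, which was obtained there from the Perron-Frobenius theorem. The inequality $(\u_i^\top\B\u_i)^2\leq l_i\|\B\u_i\|^2$ in our proof is taken from their separate treatment of LESS rows.

\section{Conclusions}

Small inversion bias follows from one variance bound and the symmetry between the rows of the sketch. In particular, it needs no upper bound on the spectrum of the sketch. The two-sided subspace embedding guarantee of \cite{DLDM21}, which we do not reprove, remains useful for bounding the error of an individual estimate.

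\appendix

\section{Preliminaries}\label{s:prelim}

\paragraph{Notations.}
We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|X\|_{L^2}=\E[X^2]^{1/2}$ for a scalar random variable $X$.

\paragraph{Fourth moments.}
Condition~\ref{cond} with $\B=\v\v^\top$ gives $\E[(\v^\top\z)^4]\leq(\alpha+1)\|\v\|^4\leq2\alpha\|\v\|^4$. By Cauchy-Schwarz,
\begin{equation}\label{eq:fourth}
\E\big[(\u^\top\z)^2(\v^\top\z)^2\big]\leq2\alpha\,\|\u\|^2\|\v\|^2\qquad\text{for all }\u,\v\in\R^d.
\end{equation}

\section{The linear equation: Proof of Theorem \ref{t:structural}}\label{s:structural}

All implicit constants in this section are absolute. Let $\z$ be one more independent copy of $\z_1$, and put
\[
\Rb=(\I+\G)^{-1},\qquad\Q=(\I+\G+\z\z^\top)^{-1},\qquad q=\z^\top\Rb\z,\qquad t=\tr\Q.
\]
We always have $\mathbf 0\preceq\Q\preceq\Rb\preceq\I$, and $\|\Rb\|\leq16/m$ on $\Ec$. Since $\Pr(\neg\Ec)\leq1/m^2$, it follows that
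\[
\rho:=\E\big[\|\Rb\|^2\big]^{1/2}\leq17/m.
\]
The Sherman-Morrison formula $\Q=\Rb-\Rb\z\z^\top\Rb/(1+q)$ gives
\begin{equation}\label{eq:sm}
\Rb\z=(1+q)\,\Q\z,\qquad 0\leq\tr\Rb-t=\frac{\z^\top\Rb^2\z}{1+q}\leq\|\Rb\|.
\end{equation}

\paragraph{Deriving the equation.}
Since $\z$ is independent of $\Rb$ and $\E[\z\z^\top]=\I$,
\[
\E[\Rb]=\E[\Rb\z\z^\top]=\E\big[(1+q)\,\Q\z\z^\top\big].
\]
Since $\Q$ and $t$ are symmetric functions of the $m+1$ i.i.d.\ vectors $\z_1,\dots,\z_m,\z$,
\[
(m+1)\,\E\big[(1+t)\,\Q\z\z^\top\big]=\E\big[(1+t)\,\Q\,(\G+\z\z^\top)\big]=\E\big[(1+t)(\I-\Q)\big].
\]
Subtract the second identity from $m+1$ times the first. After rearranging,
\begin{equation}\label{eq:linear}
\begin{aligned}
\Del&:=m\,\E[\Rb]-(1+\tr\E[\Rb])\,\I\\
&\phantom{:}=(m+1)\,\E\big[(q-t)\,\Q\z\z^\top\big]-\E\big[\Rb+(1+t)\Q+(\tr\Rb-t)\I\big].
\end{aligned}
\end{equation}

\paragraph{Bounding the error.}
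By \eqref{eq:sm} and $t\leq d\|\Rb\|$, the last expectation in \eqref{eq:linear} has norm at most $3\rho+d\rho^2=O(1/m)$. For the other term, apply Condition~\ref{cond} conditionally on $\Rb$ and use $\tr(\Rb^2)\leq d\|\Rb\|^2$:
\[
\|q-t\|_{L^2}\leq\|q-\tr\Rb\|_{L^2}+\|\tr\Rb-t\|_{L^2}\leq\sqrt{\alpha d}\,\rho+\rho\leq2\sqrt{\alpha d}\,\rho.
\]
For unit vectors $\u,\v$, we have $|\u^\top\Q\z|\leq|\u^\top\Rb\z|$ by \eqref{eq:sm}. So Cauchy-Schwarz and \eqref{eq:fourth}, again applied conditionally on $\Rb$, give
\begin{equation}\label{eq:cs}
\big|\u^\top\E\big[(q-t)\,\Q\z\z^\top\big]\v\big|
\leq\|q-t\|_{L^2}\,\big\|(\u^\top\Rb\z)(\z^\top\v)\big\|_{L^2}
\leq2\sqrt{\alpha d}\,\rho\cdot\sqrt{2\alpha}\,\rho.
\end{equation}
Therefore $\|\Del\|=O(\alpha\sqrt d/m)$.

\paragraph{Solving the equation.}
The definition of $\Del$ gives $\tr\Del=(m-d)\tr\E[\Rb]-d$, and hence
\[
(m-d)\,\E[\Rb]-\I=\Big(1-\frac dm\Big)\Del+\frac{\tr\Del}m\,\I.
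\]
The right side has norm at most $\|\Del\|$, because $|\tr\Del|\leq d\|\Del\|$. It remains to remove the ridge. On $\Ec$, the matrix $\G^{-1}-\Rb=\G^{-1}\Rb$ has norm at most $256/m^2$. Also, $\mathbf 0\preceq\Rb\preceq\I$ implies $\|\E[\Rb\mid\Ec]-\E[\Rb]\|\leq\Pr(\neg\Ec)\leq1/m^2$. Thus
\begin{equation}\label{eq:final}
\big\|(m-d)\,\E[\G^{-1}\mid\Ec]-\I\big\|\leq\|\Del\|+257/m,
\end{equation}
which is $O(\alpha\sqrt d/m)$.\qed

\begin{remark}\label{r:structural}
Theorem~11 of \cite{DLDM21} asserts $(O(\alpha\sqrt d/m),\delta)$-unbiasedness. Its hypotheses give Condition~\ref{cond}, $m\geq8d$, and $\frac3m\sum_{k\leq m/3}\z_k\z_k^\top\approx_{1/2}\I$ with probability $1-\delta/3$, where $\delta\leq1/m^3$. The last event implies $\G\succeq\frac{2m}9\I$, so $\Pr(\neg\Ec)\leq\delta$ and Theorem~\ref{t:structural} applies. If $C_0\alpha\sqrt d/m\leq1/2$, the assertion follows from \eqref{eq:goal}. Otherwise a constant-factor bound suffices, and we have $\frac12\I\preceq(m-d)\,\E[\G^{-1}\mid\Ec]\preceq16\,\I$. The lower bound here follows from $\G^{-1}\succeq\frac2m\I-\frac1{m^2}\G$ and $\E[\G\mid\Ec]\preceq\frac{4m}3\I$.
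\end{remark}

\section{Restricted Bai-Silverstein inequality: Proof of Lemma \ref{l:variance}}\label{s:variance}

We have $\E[\y\y^\top]=\I$, so $\E[\z\z^\top]=\I$. Given a p.s.d.\ matrix $\B$, let $\F=\U\B\U^\top$. Then
\[
\z^\top\B\z=\sum_iF_{ii}\,y_i^2+2\sum_{i<j}F_{ij}\,y_iy_j.
\]
The products $y_iy_j$ with $i<j$ have mean zero and variance at most $1$. They are uncorrelated with one another and with every $y_k^2$, because in each of these mixed moments some entry of $\x$ appears exactly once. Distinct squares $y_i^2,y_j^2$ have covariance at most $0$, and their coefficients $F_{ii},F_{jj}$ are non-negative. Hence
\[
\Var[\z^\top\B\z]\leq\sum_iF_{ii}^2\,\E[y_i^4]+2\tr(\F^2).
\]
Now $\tr(\F^2)=\tr(\B^2)$, and $F_{ii}^2=(\u_i^\top\B\u_i)^2\leq l_i\|\B\u_i\|^2$. So the first sum is at most $L\sum_i\|\B\u_i\|^2=L\tr(\B^2)$.\qed

\section{Lower tail and the guarantee for LESS embeddings}\label{s:tail}

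\subsection{Proof of Lemma \ref{l:tail}}

Let $\w_k=\z_k\cdot\one\{\|\z_k\|^2\leq8\alpha d\}$ and $\W=\sum_k\w_k\w_k^\top$. Then $\W\preceq\G$ and $\tr\W\leq8\alpha dm$.

Fix a unit vector $\v$ and let $Y=(\v^\top\w_1)^2$. Summing \eqref{eq:fourth} over $\u$ in an orthonormal basis gives $\E[(\v^\top\z_1)^2\|\z_1\|^2]\leq2\alpha d$. Therefore
\[
\E[Y]\geq1-\frac{2\alpha d}{8\alpha d}=\frac34,\qquad\E[Y^2]\leq2\alpha.
\]
Since $e^{-s}\leq1-s+s^2/2$ for $s\geq0$, Markov's inequality with $\theta=1/(8\alpha)$ gives
\[
\Pr\big(\v^\top\W\v\leq m/2\big)\leq\big(e^{\theta/2}\,\E[e^{-\theta Y}]\big)^m\leq e^{m(-\theta/4+\alpha\theta^2)}=e^{-m/(64\alpha)}.
\]
Normalize volume in $\R^d$ so that the unit ball has volume $1$. Integrating the last bound, we find that the random set
\[
\Vc=\big\{\v:\ \|\v\|\leq2,\ \ \v^\top\W\v\leq\tfrac m2\|\v\|^2\big\}
\qquad\text{satisfies}\qquad\E[\vol\Vc]\leq2^de^{-m/(64\alpha)}.
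\]

Now fix an outcome in which $\Ec$ fails. Then some unit vector $\u$ has $\u^\top\W\u\leq m/16$. Let $\g$ be uniform in the ball of radius $r=1/(12\sqrt\alpha)$ around the origin. It has mean zero and $\E[\g\g^\top]\preceq\frac{r^2}d\I$, so
\[
\E_{\g}\big[(\u+\g)^\top\W(\u+\g)\big]\leq\frac m{16}+\frac{r^2}d\tr\W\leq\frac m8.
\]
By Markov's inequality, $(\u+\g)^\top\W(\u+\g)\leq m/4$ on at least half of that ball. These points $\u+\g$ belong to $\Vc$, because $\frac12\leq\|\u+\g\|^2\leq4$. Thus $\vol\Vc\geq r^d/2$ whenever $\Ec$ fails, and
\[
\Pr(\neg\Ec)\leq2r^{-d}\,\E[\vol\Vc]\leq2\,(24\sqrt\alpha)^d\,e^{-m/(64\alpha)}.
\]
This proves the lemma.\qed

\subsection{Proof of Theorem \ref{t:main}}

The multinomial counts satisfy $\E[b_i]=dp_i$, $\E[b_i^2]\leq(dp_i)^2+dp_i$, and $\E[b_ib_j]=d(d-1)p_ip_j$ for $i\neq j$. As $l_i\leq1$, the vector $\y=\x\circ\xib$ has
\[
\E[y_i^2]=1,\qquad\E[y_i^2y_j^2]=1-\frac1d,\qquad l_i\,\E[y_i^4]\leq\mu\Big(l_i+\frac{l_i}{dp_i}\Big)\leq\mu(1+K).
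\]
So Lemma~\ref{l:variance} gives Condition~\ref{cond} with $\alpha=\mu(1+K)+2$. For the dense sketch, it gives $\alpha=\mu+2$.

Take $C$ large enough in terms of $\alpha$. Since $m\geq C(d+\log(1/\delta))$, Lemma~\ref{l:tail} gives
\[
\Pr(\neg\Ec)\leq e^{-m/(128\alpha)}\leq\min\{\delta,\,1/m^3\}.
\]
Since $m\geq C\sqrt d/\epsilon$, the bound in Theorem~\ref{t:structural} is at most $\epsilon/2$. This establishes \eqref{eq:goal}.\qed

\section{Gaussian rate for LESS: Proof of Proposition \ref{p:sharp}}\label{s:sharp}

This section is not needed for Theorem~\ref{t:main}. Implicit constants depend on $K$ and $\nu$, and we may take $\mu=\sqrt\nu$. We use one published result, the case $p=4$ of \cite[Lemma~B.26]{BS10}: if $\x$ has independent entries with mean zero, unit variance and $\E[x_i^8]\leq\nu$, then $\E[(\x^\top\D\x-\tr\D)^4]=O\big((\tr\D^2)^2\big)$ for every symmetric matrix $\D$.

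\begin{lemma}\label{l:sharp}
Let $\z=\U^\top(\x\circ\xib)$ be as in Proposition~\ref{p:sharp}. For a p.s.d.\ matrix $\B$, let $X=\z^\top\B\z-\tr\B$. Then $\|\E[X\z\z^\top]\|=O(\|\B\|)$ and $\E[X^4]=O(d^2\|\B\|^4)$.
\end{lemma}

\begin{proof}
Assume $\|\B\|=1$. Then $\F=\U\B\U^\top$ satisfies $\mathbf 0\preceq\F\preceq\I$, $F_{ii}\leq l_i$ and $\tr\F\leq d$. For a unit vector $\v$, put $\a=\U\v$. The covariances computed in Appendices~\ref{s:variance} and~\ref{s:tail} give
\[
\E\big[X(\v^\top\z)^2\big]=\sum_iF_{ii}a_i^2\Var[y_i^2]-\frac1d\sum_{i\neq j}F_{ii}a_j^2+2\Big(1-\frac1d\Big)\sum_{i\neq j}F_{ij}a_ia_j.
\]
The three terms have absolute value at most $\mu(1+K)$, $1$ and $2$, respectively. This proves the first claim.

For the second, let $\D=\diag(\xib)\F\diag(\xib)$ and $\h_k=\u_{s_k}/\sqrt{dp_{s_k}}$. The vectors $\h_1,\dots,\h_d$ are i.i.d., with $\|\h_k\|^2\leq K$ and $\E[\h_k\h_k^\top]=\I/d$. We have
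\[
X=(\x^\top\D\x-\tr\D)+\sum_{k=1}^d\Big(\h_k^\top\B\h_k-\frac{\tr\B}d\Big),\qquad
\tr\D^2=\sum_{j,k=1}^d(\h_j^\top\B\h_k)^2.
\]
The sum in $X$ has $d$ independent, centered, bounded terms, so its fourth moment is $O(d^2)$. By the quoted inequality, applied conditionally on $\xib$, it remains to show that $\|\tr\D^2\|_{L^2}=O(d)$. Given $\h_j$, the terms $(\h_j^\top\B\h_k)^2$ with $k\neq j$ are independent, lie in $[0,K^2]$, and have total mean at most $K$. Their sum therefore has second moment at most $K^2+K^3$. The term $k=j$ is at most $K^2$. The triangle inequality over $j$ finishes the proof.
\end{proof}

Return to the notation of Appendix~\ref{s:structural}, and let $X=q-\tr\Rb$. By \eqref{eq:sm},
\[
(q-t)\,\Q\z\z^\top=\Big(\frac X{1+\tr\Rb}+\zeta\Big)\Rb\z\z^\top,\qquad
\zeta=\frac{\tr\Rb-t}{1+q}-\frac{X^2}{(1+q)(1+\tr\Rb)},
\]
and $|\zeta|\leq\|\Rb\|+X^2$. Condition on $\Rb$ and apply Lemma~\ref{l:sharp} with $\B=\Rb$. Its first claim bounds the term containing $X/(1+\tr\Rb)$. Its second claim, with Cauchy-Schwarz as in \eqref{eq:cs}, bounds the term containing $\zeta$. Together they give
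\[
\big\|\E\big[(q-t)\,\Q\z\z^\top\mid\Rb\big]\big\|=O\big(\|\Rb\|^2+d\,\|\Rb\|^3\big).
\]
As before, $\Pr(\neg\Ec)\leq\min\{\delta,1/m^3\}$, so the right side has expectation $O(1/m^2+d/m^3)=O(1/m^2)$. Then \eqref{eq:linear} gives $\|\Del\|=O(1/m)$, and \eqref{eq:final} gives \eqref{eq:goal} for $m\geq C/\epsilon$.\qed

\end{document}
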